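\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\eps}{\hat\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
\textbf{\LARGE Short-wave modulation instability in a hyperbolic medium without the envelope approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract}

The stability of a periodic plane wave is studied on the basis of the full Maxwell equations for a lossless anisotropic medium with frequency dispersion and Kerr nonlinearity. The limit of the instability increment at infinite wave number is found for waves of any amplitude. It is proved that in a hyperbolic medium the instability region of a nonresonant small wave contains a truncated open cone, whatever the polarization and the sign of the nonlinearity. The region thus occupies a positive fraction of the space of wave vectors, whereas for the hyperbolic Manakov equations this fraction is zero. The same is proved at all amplitudes for a family of waves in a Drude medium. Exact solutions are constructed in which an arbitrarily short perturbation grows to an amplitude independent of its wavelength.

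\section{Introduction}

A medium whose principal permittivities differ in sign is called hyperbolic \cite{Pod}. At a fixed frequency it supports waves with arbitrarily large wave numbers, which opens new possibilities for phase matching \cite{Duncan}. Maimistov \cite{Maim} described quasi-harmonic waves in such a medium by the hyperbolic Manakov equations and found that the region of modulation instability (MI) is unbounded. This region lies between a hyperbola and its asymptotes, so that its area inside a circle of radius $R$ is $O(\ln R)$. It disappears for the polarization $|E_x/E_z|^2=|\varepsilon_e/\varepsilon_o|$. Solitary waves of these equations were later obtained in \cite{Kirane}, and norm inflation for the periodic hyperbolic nonlinear Schr\"odinger equation was proved in \cite{Shen}.

All these results concern envelope equations. Such equations are derived for long modulations, and so they cannot decide whether short perturbations really grow. The doubt is a serious one. For deep water waves the envelope equation also gives an unbounded region \cite{Martin}, but the four-wave instability band becomes bounded when the exact dispersion law is restored \cite{Crawford}.

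In this paper the question is settled for the three-dimensional Maxwell equations, with all harmonics retained. It will be shown that
\begin{enumerate}
\item at infinite wave number the increment tends to that of a finite system of Hill equations (Section \ref{s:limit});
\item in a hyperbolic medium this limit is positive on an open set of directions, and there is no exceptional polarization (Sections \ref{s:small} and \ref{s:large});
\item the instability persists in the nonlinear equations, uniformly in the wave number (Section \ref{s:nonlin}).
\end{enumerate}

The mechanism is parametric excitation of electrostatic oscillations, which is in itself well known. In plasma physics it is usually treated by postulating a uniform pump and a potential perturbation \cite{Silin,Nishikawa,Porkolab}. A gain independent of the wave number was found in \cite{Feinberg} for longitudinal plasmons in an isotropic medium with a prescribed uniform modulation. Modulated hyperbolic media are considered in \cite{Narimanov}. In hydrodynamics the related works are the short-wave method of \cite{LH} and the proof of instability of small internal waves, at a fixed Floquet parameter, in \cite{BMP}. Here the pump is an exact travelling wave of a quasilinear system. It couples the electrostatic oscillations to light waves at harmonics of arbitrarily high order, and the main step is to control this coupling uniformly in the wave number.

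\section{Electromagnetic waves in a dispersive hyperbolic medium}

Rationalized units with $c=1$ are used, and the medium is nonmagnetic. Its linear response is represented by any finite number of oscillators $q=(q_1,\dots,q_N)$:
\begin{equation}\label{Max}
\begin{gathered}
\partial_t\B=-\operatorname{curl}\E,\quad \partial_t\D=\operatorname{curl}\B,\quad \operatorname{div}\B=\operatorname{div}\D=0,\\
\D=\eps_\infty\E+\chi|\E|^2\E+\Gamma q,\qquad \partial_t^2q+Wq=\Gamma^T\E .
\end{gathered}
\end{equation}
Here $\eps_\infty>0$ and $W\ge0$ are real symmetric matrices, $\Gamma$ is a real $3\times N$ matrix, and $\chi\ne0$ is real. Uniaxial and biaxial Lorentz and Drude media are included. The permittivity at the frequency $w$ and its longitudinal part along a unit vector $\n$ are
$$
\eps(w)=\eps_\infty+\Gamma(W-w^2)^{-1}\Gamma^T,\qquad \sigma(w,\n)=\n\cdot\eps(w)\n .
$$
The medium is hyperbolic at the frequency $\omega>0$ if $\eps(\omega)$ is nonsingular and indefinite. The equation $\sigma(\omega,\n)=0$ then defines the resonance cone. On this cone $\Gamma^T\n\neq0$, and therefore
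\begin{equation}\label{sigp}
\sigma'(\n):=\partial_w\sigma(\omega,\n)=2\omega\,|(W-\omega^2)^{-1}\Gamma^T\n|^2>0 .
\end{equation}

\section{Propagation of periodic waves in a nonlinear medium}

\subsection{Equation for the wave profile}

The carrier wave has the form $\E=\E_0(\theta)$, where $\theta=\kk\cdot\rr-\omega t$, $\kk\ne0$, and $\E_0$ is smooth. All fields considered below change sign under $\theta\to\theta+\pi$. Thus $u(\theta)=\sum u_me^{im\theta}$, where \emph{the index $m$ is always odd}. The space $H^s$ has the norm $\|u\|_s^2=\sum|m|^{2s}|u_m|^2$, and $\langle\cdot,\cdot\rangle$ is the scalar product in $H^0$, linear in the first argument. A sequence indexed by $m$ also denotes the corresponding Fourier multiplier. It is assumed that no $m^2\omega^2$ is an eigenvalue of $W$.

Let $\Pi_\kk$ be the projector on the plane orthogonal to $\kk$, and let $\rho=|\kk|^2/\omega^2$. Elimination of $\B$ and $q$ from (\ref{Max}) gives
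\begin{equation}\label{prof}
[\eps(m\omega)-\rho\Pi_\kk](\E_0)_m+\chi(|\E_0|^2\E_0)_m=0 .
\end{equation}
The instantaneous permittivity for a perturbation of this wave is
$$
A(\theta)=\eps_\infty+\chi\left(|\E_0|^2+2\E_0\E_0^T\right).
$$
The wave will be called \emph{regular} if for all $\theta$
\begin{equation}\label{reg}
A(\theta)>0,\qquad \det[A(\theta)-\rho\Pi_\kk]\ne0 .
\end{equation}
The first condition makes (\ref{Max}) a symmetric hyperbolic system near the wave. The second means that the phase velocity is not a characteristic velocity.

\subsection{Waves of small amplitude}\label{s:carrier}

Let $\omega$ and the direction of $\kk$ be fixed, with $\det\eps(\omega)\ne0$. Suppose that for some $\rho_0>0$ the kernel of $\eps(\omega)-\rho_0\Pi_\kk$ is spanned by one real unit vector $\e$. This linear wave may be ordinary or extraordinary. It will be called \emph{nonresonant} if its harmonics are not phase matched:
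\begin{equation}\label{nonres}
\det[\eps(m\omega)-\rho_0\Pi_\kk]\ne0,\qquad m=3,5,\dots,\infty ,
\end{equation}
where $m=\infty$ refers to $\eps_\infty$.

The usual bifurcation argument applies to such a wave. We put $\E_0=a(\e\cos\theta+v)$, where $v\in H^1$ is real, even and orthogonal to $\e\cos\theta$, and divide (\ref{prof}) by $a$. The resulting equation is smooth in $(v,\rho,a^2)$. Its derivative in $(v,\rho)$ at $(0,\rho_0,0)$ is invertible, by (\ref{nonres}) and because $\e\cdot\Pi_\kk\e>0$. The implicit function theorem gives a solution with
\begin{equation}\label{small}
\E_0=a\,\e\cos\theta+O(a^3),\qquad \rho=\rho_0+O(a^2).
\end{equation}
For small $a$ it satisfies (\ref{reg}). Since $\eps(m\omega)-\eps_\infty=O(m^{-2})$, equation (\ref{prof}) shows that $(\eps_\infty-\rho\Pi_\kk)\E_0+\chi|\E_0|^2\E_0$ has two more derivatives than $\E_0$. This expression is a locally invertible function of $\E_0$. Hence $\E_0$ is smooth and each of its derivatives is $O(a)$.

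\subsection{Some special cases}\label{s:cases}

Let $\eps_\infty=1$, $W=0$ and $\Gamma=\mathrm{diag}(\omega_e,\omega_o,\omega_o)$. This is a uniaxial Drude medium with the optical axis $X$ and $\varepsilon_{e,o}(w)=1-\omega_{e,o}^2/w^2$.

(a) Let $\omega_o=0$ and $\omega<\omega_e<3\omega$, so that $\varepsilon_e<0<\varepsilon_o$. If $\kk$ lies in the plane $XZ$ at an angle $\vartheta$ to the axis, then
$$
\det[\eps(w)-\rho\Pi_\kk]=(1-\rho)\left[\varepsilon_e(w)-\rho\left(\varepsilon_e(w)\cos^2\vartheta+\sin^2\vartheta\right)\right].
$$
Oblique extraordinary waves exist for $0<\tan^2\vartheta<|\varepsilon_e(\omega)|$, and they have $\rho_0>1$. For $m\ge3$ we have $0<\varepsilon_e(m\omega)\le1$, and the square bracket is at most $(1-\rho_0)\varepsilon_e(m\omega)<0$. Thus all these waves are nonresonant.

(b) Let $\chi>0$, $0<\rho<1$ and
\begin{equation}\label{band}
0<\omega_e^2<(1-\rho)\omega_o^2 .
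\end{equation}
Let $\kk$ be directed along $Z$ and $\E_0=(f,0,0)$. At $\rr=0$ equation (\ref{prof}) becomes
\begin{equation}\label{osc}
\ddot d+\omega_e^2f=0,\qquad d=(1-\rho)f+\chi f^3 .
\end{equation}
This is an oscillator with an odd increasing restoring force. For \emph{every} $a>0$ the solution with $f(0)=a$, $\dot f(0)=0$ is even and periodic. If $2\pi/\omega$ is its period, then $f$ decreases from $a$ to $0$ on $[0,t_0]$, where $t_0=\pi/2\omega$, and $f(t+2t_0)=-f(t)$. All these waves are regular, since $A\ge1>\rho$. As $a\to0$, we have $\omega^2\to\omega_e^2/(1-\rho)$. So (\ref{band}) says exactly that the family starts in the hyperbolic band $\varepsilon_o<0<\varepsilon_e$.

\section{Modulation instability of a periodic wave in a hyperbolic medium}

\subsection{Linearized equations}

Let a regular wave be fixed. The perturbation of its electric field is taken in the form $u(\theta)e^{i(\K\cdot\rr-\nu t)}$ with $g=\im\nu>0$. We put
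$$
\omega_m=\nu+m\omega,\quad \K_m=\K+m\kk,\quad X_m=\eps(\omega_m)-\eps_\infty,\quad \Lambda_m=\frac{|\K_m|^2}{\omega_m^2}\,\Pi_{\K_m}.
$$
The harmonics of the perturbations of $\B$ and $q$ are
\begin{equation}\label{bq}
b_m=\K_m\times u_m/\omega_m,\qquad q_m=(W-\omega_m^2)^{-1}\Gamma^Tu_m .
\end{equation}
The linearized system, including the divergence conditions, reduces to
\begin{equation}\label{T}
T(\nu,\K)u:=(A+X-\Lambda)u=0 .
\end{equation}
For fixed $(\nu,\K)$ the operator $T$ differs from $A-\rho\Pi_\kk$ by a multiplier $O(1/m)$. By (\ref{reg}) it is Fredholm of index zero in every $H^s$, and its kernel consists of smooth functions. The values of $\nu$ at which the kernel is nontrivial will be called roots.

The roots obey an energy bound. We have $\im(\omega_mX_m)\ge0$ and $-\im(\omega_m\Lambda_mu_m\cdot\bar u_m)=g|b_m|^2$. Also $\im\langle\omega_mAu,u\rangle=g\langle Au,u\rangle-\frac{\omega}{2}\langle A'u,u\rangle$, where $A'=dA/d\theta$. Hence at a root
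\begin{equation}\label{gstar}
g\le g_*:=\tfrac12\,\omega\,\max|A'|\,\max|A^{-1}| .
\end{equation}
By the analytic Fredholm theorem the roots are isolated in the upper half-plane.

The increment $G(\K)$ is defined as the largest $\im\nu$ among the roots with $|\re\nu|\le2\omega$, and as zero if there are none. The MI region is the set where $G(\K)>0$. Some restriction on $\re\nu$ is necessary, because $(\nu,\K)\to(\nu+2\omega,\K+2\kk)$ merely renumbers the harmonics.

\subsection{Transition to short waves}\label{s:limit}

Let $|\K|\to\infty$ and $\K/|\K|\to\n$; this will be written as $\K\to\infty\n$. Formally $u$ becomes longitudinal, $u=\n\psi$, and (\ref{T}) turns into
\begin{equation}\label{h}
h(\nu,\n)\psi:=\n\cdot(A+X)\n\,\psi=0 .
\end{equation}
For $q(t)=\sum q_me^{-i\omega_mt}$ this is equivalent to the Hill system
\begin{equation}\label{Hill}
\ddot q+\left[W+\frac{\Gamma^T\n\,\n^T\Gamma}{\n\cdot A(-\omega t)\n}\right]q=0 .
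\end{equation}
The roots of $h$ also obey (\ref{gstar}) and are isolated, and they repeat with the period $2\omega$. Let $G_\infty(\n)$ be their largest imaginary part, or zero if there are none. The formal limit needs a proof, because $\Lambda_m$ is not large when $|m|\sim|\K|$, and these harmonics may be in resonance with light waves.

The following standard fact will be used. If a scalar multiplier satisfies
\begin{equation}\label{comm}
|p_m-p_l|\le C|l|^{r-1}|m-l|^{N'}
\end{equation}
for some $N'$, then the commutator $[A,p]$ maps $H^{s+r-1}$ into $H^s$, with a bound depending only on $A,C,N',r,s$. This follows from Young's inequality, since the matrix elements are $A_{m-l}(p_l-p_m)$ and the Fourier coefficients of $A$ decrease faster than any power. Condition (\ref{comm}) holds for $p_m=|m|^r$. For $p_m=\operatorname{sgn}m$ it holds with \emph{every} $r$, because $|m-l|=|m|+|l|$ when the signs differ.

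Let $\nu$ range over a compact subset $Q$ of the upper half-plane. The constants below do not depend on $\nu\in Q$ or on $\K$. In place of the energy we estimate the wave action, that is, we use the multiplier
$$
J_m=\omega_m/|m|=\omega\operatorname{sgn}m+\nu/|m| .
$$
For smooth $u$, with $v=|m|^{-1/2}u$ and $b$ given by (\ref{bq}), we have
\begin{align*}
\im\langle(\operatorname{sgn}m)Au,u\rangle&=\tfrac1{2i}\langle[\operatorname{sgn}m,A]u,u\rangle=O(\|u\|_{-1}^2),\\
\langle|m|^{-1}Au,u\rangle&=\langle Av,v\rangle+\langle[|m|^{-1/2},A]u,v\rangle=\langle Av,v\rangle+O(\|u\|_{-1}^2),\\
\langle JXu,u\rangle&=O(\|u\|_{-1}^2),\\
-\im\langle J\Lambda u,u\rangle&=g\|b\|_{-1/2}^2 .
\end{align*}
The vector $\K$ enters only the last line, and that term is nonnegative. Since $A>0$, it follows that
$$
\im\langle JTu,u\rangle\ge c\left(\|u\|_{-1/2}^2+\|b\|_{-1/2}^2\right)-C_1\|u\|_{-1}^2,\qquad c>0 .
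$$
The last term is cancelled by adding to $T$ the multiplier $F_m=iC_1/(|m|\omega_m)=O(m^{-2})$. This gives the basic estimate
\begin{equation}\label{basic}
\|u\|_{-1/2}+\|b\|_{-1/2}\le C\|(T+F)u\|_{1/2}\qquad\text{for all }\K .
\end{equation}
The operator $T+F$ has index zero and a smooth kernel, so it is invertible. The same calculation without $\Lambda$ shows that $h+F$ is invertible. Consider on $H^{1/2}$ the compact operators, analytic in $\nu$,
$$
S_\K=F(T+F)^{-1},\qquad S_\infty f=\n\,F(h+F)^{-1}(\n\cdot f).
$$
We have $T=(1-S_\K)(T+F)$, and $1-S_\infty$ is invertible exactly when $h$ is.

Take $\K_j\to\infty\n$, $\nu_j\to\nu$ in $Q$, and $f^j\to f$ weakly in $H^{1/2}$. By (\ref{basic}), the solutions $u^j$ of $(T+F)u^j=f^j$ and their magnetic fields are bounded in $H^{-1/2}$. Let $u$ be a weak limit point of $u^j$. For each fixed $m$ the boundedness of $b^j_m$ gives $\n\times u_m=0$, so $u=\n\psi$. Projection of the $m$-th equation on the direction of $\K_j+m\kk$ removes $\Lambda_m$, and in the limit it gives $(h+F)\psi=\n\cdot f$. Thus the limit point is unique.

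The map $F:H^{-1/2}\to H^{1/2}$ is compact, so $S_{\K_j}(\nu_j)f^j\to S_\infty(\nu)f$ strongly. The sequence $S_\infty(\nu_j)f^j$ has the same strong limit. Every bounded sequence $f^j$ has a weakly convergent subsequence, and therefore
\begin{equation}\label{conv}
\max_{\nu\in Q}\|S_\K(\nu)-S_\infty(\nu)\|\to0\qquad\text{as }\K\to\infty\n .
\end{equation}
In particular, if $Q$ contains no root of $h$, then eventually $T$ is invertible on $Q$ and
\begin{equation}\label{res}
\|T^{-1}f\|_{-1/2}\le C\|f\|_{1/2}.
\end{equation}

By the Gohberg--Sigal theorem \cite{GS}, if an analytic Fredholm family is invertible on a circle, then the number of its roots inside, counted with multiplicity, is preserved by analytic perturbations that are sufficiently small in norm. So (\ref{conv}) implies that every root of $h$ is a limit of roots of $T$. A root with $|\re\nu|\le\omega$ gives $\liminf G\ge G_\infty$. The opposite inequality for $\limsup G$ follows from (\ref{gstar}) and (\ref{res}). The first result is obtained.

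\medskip\noindent
\emph{For every regular wave, of any amplitude, and for every direction $\n$,}
\begin{equation}\label{main}
\lim_{\K\to\infty\n}G(\K)=G_\infty(\n).
\end{equation}
\emph{If $G_\infty(\n)>0$, the MI region contains a truncated cone $\{|\K|>R,\ |\K/|\K|-\n|<\eta\}$, on which the increment is bounded away from zero.}

\subsection{Instability region for a wave of small amplitude}\label{s:small}

Let the medium be hyperbolic at $\omega$, and let the carrier be the wave (\ref{small}). Choose $\n_0$ such that
\begin{equation}\label{n0}
\sigma(\omega,\n_0)=0,\qquad \sigma(m\omega,\n_0)\ne0\quad(m=3,5,\dots).
\end{equation}
Only finitely many $m$ matter, because $\eps(m\omega)\to\eps_\infty>0$. Hence all but finitely many directions of the resonance cone satisfy (\ref{n0}), unless some $\eps(m\omega)$ with $m\ge3$ is a scalar multiple of $\eps(\omega)$. In example (a) all of them do.

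By (\ref{small}),
$$
\n\cdot A\n=\n\cdot\eps_\infty\n+a^2\beta\cos^2\theta+O(a^4),\qquad \beta=\chi\left[1+2(\n\cdot\e)^2\right]\ne0 .
$$
For $\n$ near $\n_0$ we put $\sigma(\omega,\n)=-a^2\beta\xi$ and $\nu=a^2\lambda$, with $\xi$ and $\lambda$ bounded. The operator $h$ is analytic near $\nu=0$. By (\ref{n0}) its block with $|m|\ge3$ has a bounded inverse. The coupling of this block to the harmonics $m=\pm1$ is $O(a^2)$. After elimination of the block, there remains the matrix
$$
a^2\begin{pmatrix}\beta(\frac12-\xi)+\sigma'\lambda&\beta/4\\ \beta/4&\beta(\frac12-\xi)-\sigma'\lambda\end{pmatrix}+O(a^4),
$$
where the evenness of $\sigma$ in $w$ was used. The characteristic equation is
$$
\sigma'^2\lambda^2+\beta^2\left(\xi-\tfrac14\right)\left(\tfrac34-\xi\right)=O(a^2),
$$
with a remainder analytic in $\lambda$. By (\ref{sigp}) and Rouch\'e's theorem, $h$ has the root
\begin{equation}\label{incr}
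\nu=i\,a^2\,\frac{|\chi|\,[1+2(\n\cdot\e)^2]}{\sigma'(\n)}\sqrt{\left(\xi-\tfrac14\right)\left(\tfrac34-\xi\right)}+O(a^4),
\end{equation}
uniformly for $\xi$ in compact subintervals of $(\frac14,\frac34)$.

The gradient of $\sigma(\omega,\cdot)$ on the unit sphere at $\n_0$ is $2\eps(\omega)\n_0\ne0$. So these values of $\xi$ are attained for either sign of $\chi$, on a strip of directions whose width is of order $a^2$. Together with (\ref{main}) this gives the second result.

\medskip\noindent
\emph{In a hyperbolic medium with a direction (\ref{n0}), every nonresonant wave of sufficiently small amplitude $a$ is unstable. Its MI region contains a truncated open cone. For large $R$ the region fills at least a fraction $ca^2$ of the ball $|\K|<R$, with $c>0$ independent of $a$. Along each direction of the strip an unstable root tends to the value (\ref{incr}).}
\medskip

The leading term of (\ref{incr}) is largest at $\xi=1/2$, where the increment is $a^2|\beta|/4\sigma'$. In example (a) the resonance cone is $|n_x|=\omega/\omega_e$ and $\sigma'=2/\omega$ on it, so this increment is
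$$
\tfrac18\,\omega|\chi|a^2\left[1+2(\n\cdot\e)^2\right]+O(a^4).
$$
Here $\n_0$ may be taken in the plane $XZ$, so the region contains whole sectors already in the planar geometry of \cite{Maim}. Furthermore, $\kk\cdot\eps(\omega)\e=0$ gives $e_x^2/e_z^2=\tan^2\vartheta/\varepsilon_e^2$. If $|\varepsilon_e|<1$, the wave with $\tan^2\vartheta=|\varepsilon_e|^3$ has just the polarization for which the hyperbolic Manakov equations predict no MI. As a solution of (\ref{Max}) it is unstable like all the others.

For comparison, let $\Omega_j(\n)$ be the eigenfrequencies of (\ref{Hill}) at $a=0$. If no sum $\Omega_i+\Omega_j$ is an integer multiple of $2\omega$, then by Krein's theorem \cite{YS} all solutions of (\ref{Hill}) are bounded for small $a$. In that case (\ref{main}) gives $G(\K)\to0$. This happens in every direction in an ordinary dielectric for which all $\Omega_j(\n)$ lie strictly between two consecutive multiples of $\omega$. In a hyperbolic medium the resonance $\Omega_j(\n)=\omega$ cannot be avoided.

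\subsection{Instability of a wave of arbitrary amplitude}\label{s:large}

For the waves of example (b), equation (\ref{h}) is equivalent to one Hill equation for $y=(\n\cdot A\n)\psi e^{-i\nu t}$:
\begin{equation}\label{Hill1}
\ddot y+V_\n(t)y=0,\qquad V_\n=\frac{\omega_e^2n_x^2+\omega_o^2(1-n_x^2)}{1+\chi(1+2n_x^2)f^2(t)} .
\end{equation}
The coefficient is even, has the period $2t_0$, and increases strictly on $[0,t_0]$. Let $\mu_c$ be the lowest eigenvalue of $-d^2/dt^2-V_\n$ on $[0,t_0]$ with the conditions $\dot y(0)=y(t_0)=0$. Let $\mu_s$ be the lowest one with $y(0)=\dot y(t_0)=0$. Both are continuous in $n_x\in[0,1]$.

By (\ref{osc}), the function $d$ solves (\ref{Hill1}) with $V_\n$ replaced by $V_*=\omega_e^2/(1-\rho+\chi f^2)$. It satisfies the first pair of conditions and is positive on $[0,t_0)$, so $\mu_c=0$ for $V_*$. At $n_x=1$ we have $V_\n<V_*$, and hence $\mu_c>0$. At $n_x=0$ condition (\ref{band}) gives $V_\n>V_*$, and hence $\mu_c<0$.

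Let $n_*\in(0,1)$ be the largest zero of $\mu_c$. At $n_x=n_*$ the positive eigenfunction $y$ is strictly concave and therefore decreasing. Its reflection $\tilde y(t)=y(t_0-t)$ satisfies the second pair of conditions, and
$$
\int_0^{t_0}\left(\dot{\tilde y}^2-V_\n\tilde y^2\right)dt=-\frac12\int_0^{t_0}\left[V_\n(t)-V_\n(t_0-t)\right]\left(\tilde y^2-y^2\right)dt<0 .
$$
Thus $\mu_s<0$ at $n_*$, and $\mu_s<0<\mu_c$ for $n_x$ slightly greater than $n_*$.

Let $y_c$ and $y_s$ be the solutions of (\ref{Hill1}) with the initial data $(1,0)$ and $(0,1)$. By Sturm's theorems, $\mu_c>0$ implies that both are positive on $(0,t_0]$. Then $\mu_s<0$ implies $\dot y_s(t_0)<0$. For an even coefficient the trace of the monodromy matrix is $4y_c(t_0)\dot y_s(t_0)-2$ \cite{MW}. It equals $-2$ at $n_*$ and is less than $-2$ just beyond $n_*$. So $G_\infty$ passes continuously from zero to positive values, and (\ref{main}) gives the third result.

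\medskip\noindent
\emph{For every wave of example (b), however large its amplitude, the MI region contains a truncated open cone.}

\subsection{Nonlinear stage of the instability}\label{s:nonlin}

It remains to exclude the possibility that the growth stops at an amplitude which vanishes as $|\K|\to\infty$. For this, (\ref{basic}) must first be extended to higher norms.

Let $\nu\in Q$, let $R=|\K|$ be large, and let $\eta$ be small and fixed. If the harmonics of $v$ lie in one of the zones $|m|\le\eta R$ or $|m|\ge R/\eta$, then
\begin{equation}\label{ell}
\|v\|_0\le C\|(A-\Lambda)v\|_0 .
\end{equation}
In the second zone this follows from (\ref{reg}), since there $\Lambda_m=\rho\Pi_\kk+O(\eta)$. In the first zone $|\K_m|^2/|\omega_m|^2\ge c\eta^{-2}$. So the transverse part $v_\perp=\Pi_{\K_m}v$ obeys $\|v_\perp\|_0\le C\eta^2(\|(A-\Lambda)v\|_0+\|v\|_0)$. For $v_\parallel=v-v_\perp$ the identity
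$$
\langle Av_\parallel,v_\parallel\rangle=\langle(A-\Lambda)v,v_\parallel\rangle-\langle Av_\perp,v_\parallel\rangle
$$
gives $\|v_\parallel\|_0\le C(\|(A-\Lambda)v\|_0+\|v_\perp\|_0)$. For small $\eta$ these two bounds yield (\ref{ell}).

Let $\zeta_1$ equal $1$ for $|m|\le2\eta R/3$ and $0$ for $|m|\ge\eta R$. Let $\zeta_2$ equal $0$ for $|m|\le R/\eta$ and $1$ for $|m|\ge2R/\eta$. Both are linear in $|m|$ in between, and $\zeta=\zeta_1+\zeta_2$. Applying (\ref{ell}) to $|m|^s\zeta_iu$ and using (\ref{comm}), we obtain
\begin{equation}\label{ell2}
\|\zeta u\|_s\le C\left(\|Tu\|_s+\|u\|_{s-1}\right).
\end{equation}

Next let $p_m=P(|m|)^{s+1/2}$. Here $P(x)=x$ for $x\le\eta R/3$, $P$ is constant on $[\eta R/3,\,3R/\eta]$, and $P(x)=\eta^2x/9$ for $x\ge3R/\eta$. This weight is comparable with $|m|^{s+1/2}$ and satisfies (\ref{comm}) with $r=s+1/2$, uniformly in $R$. If $\zeta_l\ne1$ at the harmonic $l$ and $p_m\ne p_l$, then $|m-l|\ge c(|m|+|l|)$. Hence $[A,p](1-\zeta)$ is uniformly bounded between any two of the spaces $H^s$. Estimate (\ref{basic}) for $pu$ now gives
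$$
\|u\|_s\le C\left(\|Tu\|_{s+1}+\|\zeta u\|_s+\|u\|_{s-1}\right).
$$
We insert (\ref{ell2}) and remove $\|u\|_{s-1}$ by interpolation. For the magnetic field we use $|b_m|^2\le|\Lambda_mu_m||u_m|$ and $\Lambda u=(A+X-T)u$. The outcome is, for every $s\ge0$,
\begin{equation}\label{high}
\|u\|_s+\|b\|_s\le C_s\left(\|Tu\|_{s+1}+\|u\|_{-1/2}\right).
\end{equation}
In particular, normalized unstable modes with $\nu\in Q$ are smooth uniformly in $\K$.

Now let a regular wave and a direction $\n$ be such that
\begin{equation}\label{cond}
G_\infty(\n)>0,\qquad T\bigl(2ijG_\infty(\n),0\bigr)\ \text{is invertible for } j=1,2,\dots
\end{equation}
The second condition excludes at most countably many values of $G_\infty$. Hence suitable directions exist for every wave of Section \ref{s:large}.

For the small waves (\ref{small}) the second condition holds automatically. Indeed, $T(\nu,0)$ is analytic near $\nu=0$. At $a=0$ its only root in a small disk is $\nu=0$, by (\ref{nonres}). This root is double: each of the harmonics $m=\pm1$ contributes a simple root, since $\e\cdot[\eps'(\omega)+2\rho_0\Pi_\kk/\omega]\e>0$. For small $a$ the disk still contains two roots, counted with multiplicity \cite{GS}. One is $\nu=0$, with the mode $d\E_0/d\theta$. The reflection $\theta\to-\theta$ shows that nonzero roots occur in pairs $\pm\nu$, so there are none in the disk. As $g_*=O(a^2)$, there are no roots on the positive imaginary axis.

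A solution will be built from a high-order approximation, following the idea of Grenier \cite{Grenier}. The error will be estimated together with its time derivatives, as in the theory of singular limits \cite{BK}. Let $U=(\E,\B,q,\dot q)$ depend on $t$ and, $2\pi$-periodically, on $\phi_1=\kk\cdot\rr$ and $\phi_2=\K\cdot\rr$. The symbol $\partial^\alpha$ denotes derivatives in $(t,\phi_1,\phi_2)$. The evolution equations in (\ref{Max}) take the form
\begin{equation}\label{sys}
\partial_t\mathcal D(U)+\mathcal MU+\mathcal LU=0,\qquad \mathcal D(U)=(\eps_\infty\E+\chi|\E|^2\E,\ \B,\ q,\ \dot q).
\end{equation}
The matrix $\mathcal L$ is constant, and $\mathcal D'(U)$ is symmetric and positive near the carrier $U_0$. The vector $\K$ enters only through $\mathcal MU=(-\operatorname{curl}\B,\operatorname{curl}\E,0,0)$, which is skew-adjoint and has constant coefficients.

Let $\nu$ be a root with $|\re\nu|\le2\omega$ and $g=\im\nu=G(\K)$, and let $u$ be its mode, $\|u\|_0=1$. By (\ref{main}) we may assume $g\ge\frac34G_\infty(\n)$. For $t\le0$ we put
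$$
U^{\rm ap}=U_0+\sum_{1\le j+l\le M}z^j\bar z^{\,l}\,U_{jl}(\theta),\qquad z=\delta e^{i(\phi_2-\nu t)},
$$
where $\E_{10}=u$ and $\E_{01}=\bar u$. For $j+l\ge2$ the coefficients are found from
\begin{equation}\label{rec}
T\bigl(j\nu-l\bar\nu,\,(j-l)\K\bigr)\E_{jl}=-\mathbf N_{jl}.
\end{equation}
Here $\mathbf N_{jl}$ is the coefficient of $z^j\bar z^{\,l}$ in the part of $\chi|\E|^2\E$ that is quadratic or cubic in $\E-\E_0$. It contains only coefficients of lower order, and only odd harmonics. The other components of $U_{jl}$ follow from (\ref{bq}).

The frequency in (\ref{rec}) has the imaginary part $(j+l)g\ge\frac32G_\infty(\n)$, and $h(\nu,-\n)=h(\nu,\n)$. So for $j\ne l$ estimates (\ref{res}) and (\ref{high}) apply. For $j=l$ the operator tends to the invertible one in (\ref{cond}). Consequently, for each $M$ there is a truncated cone about $\n$ on which all $U_{jl}$ exist and are bounded in every $H^s$ uniformly in $\K$. By uniqueness $U_{lj}=\bar U_{jl}$, so $U^{\rm ap}$ is real. It satisfies (\ref{sys}) with a residual $\mathcal R$, and $\partial^\alpha\mathcal R=O(|z|^{M+1})$ uniformly in $\K$ for each $\alpha$.

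Let $\kappa(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. We solve (\ref{sys}) with the right side $[1-\kappa(t+\tau)]\mathcal R$ and with $U=U^{\rm ap}$ at $t=-\tau$. A smooth solution of a symmetric hyperbolic system is unique, and it continues as long as it is bounded in $C^1$ and stays in a compact set where $\mathcal D'>0$ \cite{Majda}. The difference $Z=U-U^{\rm ap}$ vanishes near $t=-\tau$ and obeys
$$
\mathcal D'(U)\partial_tZ+\mathcal MZ+\mathcal LZ=-\left[\mathcal D'(U)-\mathcal D'(U^{\rm ap})\right]\partial_tU^{\rm ap}-\kappa(t+\tau)\mathcal R .
$$
Fix an integer $s\ge1$, put $r=s+3$, and define
$$
Y^2=\sum_{|\alpha|\le r}\int\mathcal D'(U)\,\partial^\alpha Z\cdot\partial^\alpha Z\,d\phi_1d\phi_2 .
$$
The operator $\mathcal M$ commutes with $\partial^\alpha$ and drops out of $dY^2/dt$. Apart from the residual, each remaining term in the differentiated equation is a product containing at least one factor $\partial^\gamma Z$. Such factors have order at most $r$ each, and at most $r+1$ in total. On the two-dimensional torus $Y$ bounds the maximum of all derivatives of order up to $r-2$. Since $r\ge4$, at most one factor has a higher order.

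Suppose that $Y$ and the $C^{r+1}$ norm of $U^{\rm ap}-U_0$ stay below a small constant determined by the carrier. Then the preceding remarks give
$$
\dot Y\le C_0Y+C_M\left(\delta e^{gt}\right)^{M+1},
$$
where $C_0$ depends only on $s$, the medium and the carrier, and $C_M$ is independent of $\K$, $\delta$ and $\tau$. We choose $M$ with $\frac34(M+1)G_\infty(\n)\ge C_0+1$, then the cone, and then a bound $\delta_0$ for $\delta$. Gronwall's inequality gives $Y\le C_M(\delta e^{gt})^{M+1}$. For small $\delta_0$ the assumed bounds are never violated, so the solution exists up to $t=0$.

These estimates do not depend on $\tau$. As $\tau\to\infty$, a subsequence converges locally in $C^s$ to a solution of (\ref{sys}). For this solution $\operatorname{div}\B$ and $\operatorname{div}\D$ are constant in time and tend to zero as $t\to-\infty$, so they vanish. The last result is obtained.

\medskip\noindent
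\emph{Under condition (\ref{cond}), for every integer $s\ge1$ there are constants $\delta_0,C>0$ and a truncated cone about $\n$ with the following property. For each $\K$ in the cone and each $0<\delta\le\delta_0$, equations (\ref{Max}) have an exact solution on $-\infty<t\le0$ such that}
\begin{equation}\label{exact}
\left|\partial^\alpha\left(U-U_0-2\delta\re\left[U_{10}(\theta)e^{i(\phi_2-\nu t)}\right]\right)\right|\le C\delta^2e^{2G(\K)t},\qquad|\alpha|\le s .
\end{equation}
\emph{The constants do not depend on $\K$.}
\medskip

Take $\K$ not parallel to $\kk$, and fix a small $\delta$. At $t=0$ the solution differs from the carrier by at least $c\delta$, and $\max|\nabla\E|\ge c\delta|\K|$ for large $|\K|$. At $t=-\tau$ its distance from the carrier in $C^s(\mathbb R^3)$ is $O(|\K|^se^{-g\tau})$. Thus for any small $\epsilon$ and large $L$, some perturbation of size at most $\epsilon$ in $C^s$ produces field gradients greater than $L$ within a time $O(\ln(L/\epsilon))$, while the field itself stays bounded.

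\section{Conclusion}

The unboundedness of the MI region, predicted in \cite{Maim} from envelope equations, has been proved here for the Maxwell equations with dispersion. At large wave numbers the true region is much larger than the predicted one. In place of strips that narrow along the asymptotes of a hyperbola, it contains cones of fixed opening. The limiting increment (\ref{incr}) is governed by the frequency dispersion $\sigma'$, and it does not vanish for any polarization. The shortest perturbations reach a finite amplitude, so that energy passes from the carrier to arbitrarily small scales in a single step.

The isotropy of the Kerr response was not essential outside the examples. If $\chi|\E|^2\E$ is replaced by the gradient of any quartic form $\Phi(\E)$, then (\ref{main}) and (\ref{exact}) follow in the same way. Formula (\ref{incr}) then holds with the numerator $|\beta|$, where $\beta=\n\cdot\Phi''(\e)\n$, provided that $\beta\ne0$.

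Absorption and spatial dispersion are absent from (\ref{Max}), as they are from the model of \cite{Maim}. In a real metamaterial they are expected to introduce an amplitude threshold and a cutoff at the scale of the unit cell. These effects have not been treated here. Neither have small carriers that violate (\ref{nonres}), nor the evolution beyond the stage (\ref{exact}).

\end{document}
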